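\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\eR}{\hat{R}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}

\title{Size-Ramsey numbers of hypergraphs:\\ entropy and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size-Ramsey number of a hypergraph $\mG$ is the least number of edges of a hypergraph that contains a monochromatic $\mG$ however its edges are colored red and blue. For trees in graphs, a formula of Beck gives this number up to a constant factor.

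We show that for tree-like hypergraphs the answer depends instead on the possible joint entropies of random variables. To each matroid $M$ of rank $r$ we associate an explicit sequence of hypergraphs, each the disjoint union of a tight tree of order $\Theta(n)$ and one fixed hypergraph. Their size-Ramsey numbers are $n^{r+o(1)}$ if $M$ is almost entropic, and at least $n^{r+\delta}$ otherwise. It follows that the exponent of the size-Ramsey number is undecidable. We also prove that the largest size-Ramsey number of a tight $k$-uniform tree of order $n$ is $\Theta(n^k)$. This settles the tight case of a question of Dudek, La Fleur, Mubayi and R\"odl.
\end{abstract}

\section{Introduction}

A \emph{$k$-graph} is a hypergraph whose edges all have $k$ vertices. For $k$-graphs $\mG$ and $\mH$, write $\mH\to\mG$ if each red-blue coloring of $E(\mH)$ has a monochromatic copy of $\mG$. The \emph{size-Ramsey number} of $\mG$ is
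\[
\eR(\mG)=\min\{|E(\mH)| : \mH\to\mG\}.
\]
For graphs, this parameter goes back to Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}, and its behavior on trees is well understood. Beck~\cite{Beck83} proved that it is linear for paths. He later conjectured~\cite{Beck90}, and Dellamonica~\cite{Del} proved, that every tree $T$ satisfies
\begin{equation}\label{eq:beck}
\eR(T)=\Theta(n_1\Delta_1+n_2\Delta_2),
\end{equation}
where $n_i$ and $\Delta_i$ are the size and the maximum degree of the $i$th vertex class.

Dudek, La Fleur, Mubayi and R\"odl~\cite{DLMR} were the first to consider $k\ge3$. Following them, call a $k$-graph an \emph{$\ell$-tree} if its edges can be ordered so that each edge after the first meets the union of the earlier ones in at most $\ell$ vertices, all lying in one earlier edge. When $\ell=k-1$ we speak of \emph{tight trees}. They proved that an $\ell$-tree $\mT$ of order $n$ has
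\begin{equation}\label{eq:dlmr}
\eR(\mT)=O(n^{\ell+1}),
\end{equation}
and asked whether this is attained for $\ell\ge2$. They also asked whether tight paths have linear size-Ramsey numbers. This was confirmed for $k=3$ by Han, Kohayakawa, Letzter, Mota and Parczyk~\cite{HKLMP}. Letzter, Pokrovskiy and Yepremyan~\cite{LPY} confirmed it for all $k$, and for all tight trees of bounded degree.

For unbounded degrees one would like an analogue of~\eqref{eq:beck}, or at least a procedure for finding the correct power of $n$. The authors of~\cite{DLMR} expected size-Ramsey problems for hypergraphs to be very hard. We prove that they are undecidable, already for hypergraphs that differ from a tight tree by one component of bounded size.

\section{Results and open problems}

All random variables take finitely many values, $\Ent$ denotes Shannon entropy, and logarithms are to base $2$ unless another base is shown. For $X=(X_1,\dots,X_t)$ and $S\subseteq[t]$ we write $X_S=(X_i)_{i\in S}$. In asymptotic statements $n\to\infty$ and all other parameters are fixed.

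\subsection{Spiders}

A \emph{pattern} on $[t]$ is a nonempty family $\mP$ of nonempty subsets of $[t]$. Put
\[
u=t+2,\qquad k=tu,\qquad J=[t]\times[u].
\]
We call the elements of $J$ \emph{positions}, and write $\hat P=P\times[u]$ for $P\subseteq[t]$.

The \emph{spider} $\mS_n(\mP)$ is the following $k$-graph, each edge of which has one vertex in each position. It has a \emph{central edge} $e_0$ and, for each $P\in\mP$, a \emph{leg} $e_0,e_1,\dots,e_{n|\hat P|}$. Here $e_j$ arises from $e_{j-1}$ by replacing the vertex in one position with a new vertex. The replaced position runs $n$ times through $\hat P$ in lexicographic order. Different legs share only the vertices of $e_0$. Thus $\mS_n(\mP)$ is a tight tree of order $\Theta(n)$.

For $w\ge u$, the \emph{box} $\mB_w$ has $t$ disjoint vertex classes of size $w$, and its edges are all sets with exactly $u$ vertices in each class. Let $\mG_n(\mP,w)$ be the disjoint union of $\mS_n(\mP)$ and $\mB_w$. Finally, define
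\[
\theta(\mP)=\inf_X\ \frac{\Ent(X_1,\dots,X_t)}{\min_{i\in P\in\mP}\Ent(X_i\mid X_{[t]\setminus P})},
\]
where $X$ ranges over the random vectors for which the denominator is positive. Independent bits show that $\theta(\mP)\le t$.

Our first theorem identifies $\theta(\mP)$ as the size-Ramsey exponent when the box is large.

\begin{thm}\label{thm:spider}
Let $\mP$ be a pattern.
\begin{enumerate}[(i)]
\item For every $w\ge u$ we have $\eR(\mG_n(\mP,w))\le n^{\theta(\mP)+o(1)}$.
\item For every $\eps>0$ there is a $w$ such that $\eR(\mG_n(\mP,w))\ge n^{\theta(\mP)-\eps}$ for all large $n$.
\end{enumerate}
\end{thm}

\subsection{Matroids}

Let $M$ be a matroid on $[t]$ with rank function $\rk$ and rank $r\ge1$. It is \emph{almost entropic} if $\rk$ is a limit of functions $S\mapsto a\,\Ent(X_S)$ with $a>0$. Requiring $a=1$ gives the same notion, because the closure of the set of entropy functions is a convex cone~\cite{ZY97}.

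Let $\mP_M$ consist of the complements of the hyperplanes of $M$. For this pattern a single box, depending only on $t$, suffices. Set
\[
\mG_n(M)=\mG_n\bigl(\mP_M,\,w_0(t,2^{t+1})\bigr),
\]
where $w_0$ is the computable Ramsey function of Lemma~\ref{lem:labels}. The following is our main result.

\begin{thm}\label{thm:matroid}
Let $M$ be a matroid of rank $r\ge1$.
\begin{enumerate}[(i)]
\item If $M$ is almost entropic, then $\eR(\mG_n(M))=n^{r+o(1)}$.
\item Otherwise, there is a $\delta>0$ such that $\eR(\mG_n(M))\ge n^{r+\delta}$ for all large $n$.
\end{enumerate}
\end{thm}

The first case includes all linear matroids and, by a theorem of Mat\'u\v{s}~\cite{Mat}, all algebraic ones. The V\'amos matroid, of rank $4$, belongs to the second case. For it we obtain the bound $\Omega(n^{4+1/11})$ from the non-Shannon information inequality of Zhang and Yeung~\cite{ZY98}.

Yashfe~\cite{Yas}, building on his work with K\"uhne~\cite{KY}, proved that no algorithm decides whether a given finite matroid is almost entropic. So Theorem~\ref{thm:matroid} has the following immediate consequence.

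\begin{cor}\label{cor:undec}
No algorithm decides, given a pattern $\mP$ and integers $w$ and $r$, whether $\eR(\mG_n(\mP,w))=n^{r+o(1)}$.
\end{cor}

The passage between entropies and nearly regular sets of tuples is well known; see Chan and Yeung~\cite{CY} and Alon, Newman, Shen, Tardos and Vereshchagin~\cite{ANSTV}. Kupavskii and Terekhov~\cite{KT} recently applied almost entropic matroids to set systems with restricted intersections. An earlier undecidability theorem in extremal combinatorics, for inequalities between homomorphism densities, is due to Hatami and Norine~\cite{HN}. What connects entropy to Ramsey theory here is Lemma~\ref{lem:labels}. It uses only two colors to keep any bounded number of statistics constant along a monochromatic tight tree.

Our proof needs the box, and the uniformity grows with the matroid. We do not know whether either feature can be avoided.

\begin{ques}
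Is the problem in Corollary~\ref{cor:undec} still undecidable with $\mS_n(\mP)$ in place of $\mG_n(\mP,w)$?
\end{ques}

\begin{ques}
Is there a similar undecidability result in a fixed uniformity?
\end{ques}

\subsection{Trees}

One of our lemmas also gives a lower bound for trees with no added component.

\begin{thm}\label{thm:tree}
Let $1\le\ell<k$. For every large $n$, some $k$-uniform $\ell$-tree $\mT$ of order at most $n$ satisfies
\[
\eR(\mT)=\Omega\bigl(n^{\lfloor k/(k-\ell)\rfloor}\bigr).
\]
In particular, \eqref{eq:dlmr} is sharp for $\ell=k-1$.
\end{thm}

This answers the question from~\cite{DLMR} for tight trees. It does not match~\eqref{eq:dlmr} for smaller $\ell$. Our examples have vertices of large degree, and we make no progress on the problems in~\cite{DLMR} about cliques or bounded degree.

Section~\ref{sec:lemmas} contains the two lemmas behind the lower bounds. We then treat spiders (Section~\ref{sec:spiders}), matroids (Section~\ref{sec:matroids}) and trees (Section~\ref{sec:trees}).

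\section{Two lemmas}\label{sec:lemmas}

We write $A+x$ for $A\cup\{x\}$ when $x\notin A$. For an edge $e$ of a spider and $S\subseteq[t]$, let $e[S]$ be the set of vertices of $e$ in the positions $(i,1)$ with $i\in S$. The leg indexed by $P$ gives the following property.
\begin{itemize}
\item[(L)] If $i\in P\in\mP$ and $S\cap P=\emptyset$, then there are $n$ distinct vertices $v$ such that $e_0[S]+v=e[S+i]$ for some edge $e$ of the spider.
\end{itemize}

We use the product Ramsey theorem (see~\cite{GRS}). Given $a_1,\dots,a_t\ge0$, $q$ and $s$, it provides a $w$ with the following property. Let $W_1,\dots,W_t$ be disjoint $w$-sets, and $q$-color the subsets of their union that have exactly $a_i$ points in each $W_i$. Then there are $s$-sets $U_i\subseteq W_i$ such that all colored subsets of $\bigcup_iU_i$ have the same color. The least such $w$ can be computed by exhaustive search.

\begin{lem}\label{lem:labels}
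There is a computable function $w_0(t,q)$ with the following property. Let $\mP$ be a pattern on $[t]$, let $w\ge w_0(t,q)$, and suppose that $\mH\to\mG_n(\mP,w)$. Let $\lambda$ assign one of $q$ labels to each subset of $V(\mH)$ of size at most $t$. Then $\mH$ contains a copy of $\mS_n(\mP)$ in which
\[
\lambda(e[S])=\lambda(e_0[S])\qquad\text{for every edge $e$ and every $S\subseteq[t]$.}
\]
\end{lem}

\begin{proof}
Let $U\subseteq V(\mH)$. Call $x,y\in U$ \emph{twins in $U$} if the transposition of $x$ and $y$ preserves the labels of the subsets of $U$. This is an equivalence relation, since $(x\,z)=(x\,y)(y\,z)(x\,y)$ for distinct $x,y,z$. Color an edge $e$ red if every twin class in $e$ has size divisible by $u$, and blue otherwise.

First we show that there is no blue box. Take a copy of $\mB_w$ and apply the product Ramsey theorem to $\lambda$, once for each vector $(a_1,\dots,a_t)$ with sum at most $t$. If $w_0$ is large enough, we obtain $u$-subsets $U_1,\dots,U_t$ of the classes such that the label of $A\subseteq\bigcup_iU_i$ depends only on the numbers $|A\cap U_i|$. Every twin class in the edge $\bigcup_iU_i$ is then a union of sets $U_i$, so this edge is red. Since $\mH\to\mG_n(\mP,w)$, there must be a red spider.

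Consecutive edges of a leg differ in one position. Hence it suffices to show that if $f+x$ and $f+y$ are red edges, then
\begin{equation}\label{eq:swap}
\lambda(A+x)=\lambda(A+y)\qquad\text{for all $A\subseteq f$ with $|A|<t$.}
\end{equation}

We claim that distinct $a,b\in f$ are twins in $f$ if and only if they are twins in $f+x$. One direction is trivial. For the other, let $a,b$ be twins in $f$, and let $A\subseteq(f+x)\setminus\{a,b\}$ satisfy $x\in A$ and $|A|<t$. The class of $x$ in $f+x$ has at least $u=t+2$ vertices, so it contains some $x'\notin A\cup\{a,b\}$. With $A'=(A\setminus\{x\})+x'\subseteq f$ we get
\[
\lambda(A+a)=\lambda(A'+a)=\lambda(A'+b)=\lambda(A+b),
\]
which proves the claim.

By the claim, exactly one twin class $C$ in $f$ has size not divisible by $u$, and $C+x$ is a twin class in $f+x$. The class $C$ is determined by $f$ alone, so $C+y$ is likewise a twin class in $f+y$. Given $A$ as in~\eqref{eq:swap}, choose $z\in C\setminus A$, which is possible as $|C|\ge u-1$. Then $\lambda(A+x)=\lambda(A+z)=\lambda(A+y)$.
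\end{proof}

The second lemma shows that small families of sets can be avoided one vertex at a time.

\begin{lem}\label{lem:avoid}
For every $t$ there is a $c=c(t)>0$ with the following property. Let $V$ be a finite set and, for $1\le j\le t$, let $\mD_j\subseteq\binom Vj$ have at most $cn^j$ members. Then there is a family $\mI$ of subsets of $V$ of size at most $t$ such that
\begin{enumerate}[(i)]
\item $\mI$ contains $\emptyset$, is closed under taking subsets, and is disjoint from every $\mD_j$;
\item for each $I\in\mI$ with $|I|<t$, fewer than $n/t$ vertices $v\notin I$ satisfy $I+v\notin\mI$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $b=n/(t2^t)$, $\mD_0=\emptyset$ and $\mD'_t=\mD_t$. For $j=t-1,\dots,0$, let $\mD'_j$ consist of $\mD_j$ and all $j$-sets that lie in at least $b$ members of $\mD'_{j+1}$. Then $|\mD'_j|\le cn^j+t|\mD'_{j+1}|/b$, and so
\[
|\mD'_j|\le c(1+t^22^t)^{t-j}n^j.
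\]
For small $c$ this gives $\mD'_0=\emptyset$. Let $\mI$ consist of the sets of size at most $t$ that contain no member of any $\mD'_j$. Then (i) holds. If $I\in\mI$, $|I|<t$ and $I+v\notin\mI$, then $A+v\in\mD'_{|A|+1}$ for some $A\subseteq I$. Since $A\notin\mD'_{|A|}$, each $A$ accounts for fewer than $b$ vertices $v$. This proves (ii).
\end{proof}

\section{Spiders}\label{sec:spiders}

Throughout this section $\theta=\theta(\mP)$. For the upper bound, the host consists of the typical sequences of a noisy version of a nearly optimal random vector. We embed the legs by random walks, and the noise makes these walks mix in a bounded number of steps.

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:spider}(i).}
Fix $0<\eps<1/8$. Choose $X$ and $b>0$ such that
\[
\Ent(X)\le(\theta+\eps)b\qquad\text{and}\qquad \Ent(X_i\mid X_{[t]\setminus P})\ge b\quad\text{for all }i\in P\in\mP.
\]
We may assume that all $X_i$ take values in one finite alphabet $\Sigma$ with $|\Sigma|\ge2$.

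\medskip
\noindent\emph{The host.}
Given $X$, define variables $Y_{i,j}$ for $i\in[t]$ and $j\ge1$ independently as follows. With probability $1-\eta$ let $Y_{i,j}=X_i$, and otherwise let $Y_{i,j}$ be uniform in $\Sigma$. Let $p$ be the law of $Y=(Y_\alpha)_{\alpha\in J}$. By continuity of entropy we can fix $\eta>0$ so small that
\[
\Ent(Y)<(\theta+2\eps)b\qquad\text{and}\qquad
\Ent(Y_\alpha\mid Y_{J\setminus\hat P})>(1-\eps)b\quad\text{for all }P\in\mP,\ \alpha\in\hat P.
\]
Every point of $\Sigma^J$ has positive probability under $p$.

Let $m=\lceil\log n/((1-2\eps)b)\rceil$. Regard $\mu=p^{\otimes m}$ as a measure on tuples $y=(y_\alpha)_{\alpha\in J}$ of words $y_\alpha\in\Sigma^m$. As $p$ has full support, there is a constant $\sigma<1$ such that
\begin{equation}\label{eq:atom}
\mu(y_\alpha\mid y_{J\setminus\{\alpha\}})\le\sigma^m\qquad\text{for all $y$ and $\alpha$.}
\end{equation}
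Call $y$ \emph{typical} if its $k$ words are distinct, $\mu(y)\ge2^{-(\theta+2\eps)bm}$, and
\begin{equation}\label{eq:typ}
\mu(y_\alpha\mid y_{J\setminus\hat P})\le n^{-1-\eps}\qquad\text{for all }P\in\mP,\ \alpha\in\hat P.
\end{equation}
Note that $2^{-(1-\eps)bm}\le n^{-1-\eps}$. By the law of large numbers and~\eqref{eq:atom}, the typical tuples have measure $1-o(1)$.

Let $\mH$ have vertex set $\Sigma^m$ and the edge $\{y_\alpha:\alpha\in J\}$ for each typical $y$. Then
\[
|E(\mH)|\le2^{(\theta+2\eps)bm}=O\bigl(n^{(\theta+2\eps)/(1-2\eps)}\bigr).
\]
Since $\eps$ is arbitrary, it remains to prove that $\mH\to\mG_n(\mP,w)$ for large $n$. Fix a red-blue coloring of $\mH$. None of the estimates below depends on the coloring.

\medskip
\noindent\emph{The box.}
By the product Ramsey theorem there is a constant $W$ with $\mB_W\to\mB_w$. Taking $m$ independent copies of the array $(Y_{i,j})_{i\in[t],j\in[W]}$ gives a $t\times W$ array of random words. Each of the at most $W^k$ choices of $u$ distinct entries from every row gives a tuple with law $\mu$. With probability $1-o(1)$ all these tuples are typical, and then the array spans a copy of $\mB_W$ in $\mH$. Hence for one of the colors, say red, the array contains a red $\mB_w$ with probability at least $1/3$. By the union bound, the typical tuples with a red edge have measure at least $\gamma=1/(3W^k)$.

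Fix one red copy of $\mB_w$, and let $Q$ be its vertex set. Let $\mF$ be the set of typical tuples whose edge is red and disjoint from $Q$. By~\eqref{eq:atom}, $\mu(\mF)\ge\gamma/2$.

An \emph{$\alpha$-line} is a maximal set of tuples that agree outside position $\alpha$. Put $\beta=\gamma/(4k)$. While some line $\Lambda$ satisfies $0<\mu(\mF\cap\Lambda)<\beta\mu(\Lambda)$, delete its tuples from $\mF$. Each line is treated at most once, so the deleted measure is at most $k\beta<\gamma/2$. We are left with a nonempty $\mF$ in which
\begin{equation}\label{eq:line}
\mu(\mF\cap\Lambda)\ge\beta\mu(\Lambda)\qquad\text{for every line $\Lambda$ that meets $\mF$.}
\end{equation}

\medskip
\noindent\emph{The walks.}
A \emph{free step} at position $\alpha$ moves from $y$ to a random tuple, drawn from $\mu$ conditioned on the $\alpha$-line $\Lambda$ through $y$. A \emph{red step}, defined for $y\in\mF$, conditions on $\mF\cap\Lambda$ instead. By~\eqref{eq:line}, each transition probability of a red step is at most $\beta^{-1}$ times that of the free step. A \emph{$P$-walk} takes steps at the positions of $\hat P$ in cyclic lexicographic order, starting at any of them.

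Consider first a free $P$-walk on words of length one, with the letters $z_{J\setminus\hat P}$ fixed. Since $p$ has full support, the transition matrix of $|\hat P|$ consecutive steps has only positive entries. Its powers therefore converge to its stationary law $p(\,\cdot\mid z_{J\setminus\hat P})$. There are finitely many such matrices. So there is a constant $L$, divisible by $k!$, such that after $L$ steps each state has at most $2^{\eps b/4}$ times its stationary probability, whatever the start.

On words of length $m$, a free walk treats the $m$ letters independently. Also $m\le2(\log n)/b$ for large $n$. So the law after $L$ steps from $y$ is pointwise at most
\[
2^{\eps bm/4}\mu(\,\cdot\mid y_{J\setminus\hat P})\le n^{\eps/2}\mu(\,\cdot\mid y_{J\setminus\hat P}).
\]
Now let $y'$ be the result of $L$ steps of a red $P$-walk from any $y\in\mF$. Every possible value of $y'$ is typical and agrees with $y$ outside $\hat P$. Hence~\eqref{eq:typ} gives
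\begin{equation}\label{eq:far}
\Pr(y'_\alpha=z)\le\beta^{-L}n^{-1-\eps/2}\qquad\text{for all }\alpha\in\hat P,\ z\in\Sigma^m.
\end{equation}

\medskip
\noindent\emph{The embedding.}
Map the central edge to a fixed tuple of $\mF$, and let $Q'$ consist of $Q$ and the words of this tuple. From this tuple, map the leg indexed by $P$ along a red $P$-walk, independently for different $P$. The resulting random map $\varphi$ sends every edge of the spider to a red edge. We show that with positive probability it is injective and avoids $Q$. The induction is in the style of the local lemma and of Rosenfeld's counting argument~\cite{Ros}.

List the vertices outside $e_0$ as $v_1,\dots,v_N$, where $N=O(n)$. We order them by the number of the step that creates them in their leg, breaking ties by a fixed order on $\mP$. Let $Z_s$ be the probability that $\varphi(v_1),\dots,\varphi(v_s)$ are distinct and lie outside $Q'$. Thus $Z_0=1$. We prove by induction that $Z_s\ge Z_{s-1}/2$.

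Put $R=L|\mP|$ and $s'=\max(s-R,0)$. Given the images of $v_1,\dots,v_{s-1}$, the probability that $\varphi(v_s)$ lies in $Q'\cup\{\varphi(v_j):s'<j<s\}$ is at most $(|Q'|+R)\beta^{-1}\sigma^m$, by~\eqref{eq:atom}. If $s>R$, then the leg of $v_s$ takes at least $L$ steps to reach it, and the last $L$ of these create vertices of index greater than $s'$. So, given the images of $v_1,\dots,v_{s'}$, the probability that $\varphi(v_s)$ is one of them is at most $N\beta^{-L}n^{-1-\eps/2}$, by~\eqref{eq:far}. Therefore
\[
Z_{s-1}-Z_s\le(|Q'|+R)\beta^{-1}\sigma^m\,Z_{s-1}+N\beta^{-L}n^{-1-\eps/2}\,Z_{s'}.
\]
Both coefficients are $o(1)$, and $Z_{s'}\le2^RZ_{s-1}$ by induction. For large $n$ the right side is thus at most $Z_{s-1}/2$. So $Z_N>0$, and there is a red spider disjoint from the red box.
\qed

\bigskip

For the lower bound we split the $t$-subsets of the edges of the host into boundedly many nearly regular parts, in the spirit of~\cite{ANSTV}. Lemma~\ref{lem:labels} then places the whole spider in one part.

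\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:spider}(ii).}
We may assume that $\eps<1$. Put $\eta=\eps/(7t)$, and let $\mH\to\mG_n(\mP,w)$, where $w$ will be chosen in terms of $t$ and $\eta$. As $\theta\le t$, we may assume that $|E(\mH)|\le n^t$.

Let $\mA_0$ be the family of all $t$-subsets of edges of $\mH$, so that $|\mA_0|\le2^k|E(\mH)|<n^{t+1}$. Suppose that $\mA_j$ has been defined. For a set $A$ of size at most $t$, let $d_j(A)$ be the number of members of $\mA_j$ containing $A$, and put
\[
\lambda_j(A)=\lfloor\eta^{-1}\log_nd_j(A)\rfloor,
\]
with $\lambda_j(A)=-\infty$ if $d_j(A)=0$. Call two members of $\mA_j$ equivalent if some bijection between them preserves $\lambda_j$ on all subsets. The number of classes is bounded in terms of $t$ and $\eta$. Let $\mA_{j+1}$ be the union of the classes with fewer than $n^{-\eta}|\mA_j|$ members. For large $n$ we have $|\mA_{j+1}|\le n^{-\eta/2}|\mA_j|$. So $\mA_{j_0}=\emptyset$ for $j_0=\lceil2(t+1)/\eta\rceil$.

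The labeling $\lambda=(\lambda_0,\dots,\lambda_{j_0})$ uses at most $q=q(t,\eta)$ labels. Take $w=w_0(t,q)$ and a spider as in Lemma~\ref{lem:labels}. Let $j$ be the last index such that $\mA_j$ contains the $t$-set $e_0[\,[t]\,]$. Put
\[
a=|\mA_j|\qquad\text{and}\qquad D_S=n^{\eta\lambda_j(e_0[S])}\quad\text{for }S\subseteq[t].
\]
Let $X$ be uniform on those orderings $(x_1,\dots,x_t)$ of members of $\mA_j$ that satisfy
\[
D_S\le d_j(\{x_i:i\in S\})<n^\eta D_S\qquad\text{for all }S\subseteq[t].
\]
By the choice of $j$, there are at least $n^{-\eta}a$ such orderings. So each value of $X_S$ has probability at most $t!\,n^{2\eta}D_S/a$. By double counting, $X_S$ takes at most $t!\,a/D_S$ values. For large $n$ it follows that
\begin{equation}\label{eq:reg}
\log(a/D_S)-3\eta\log n\le\Ent(X_S)\le\log(a/D_S)+\eta\log n.
\end{equation}

Let $i\in P\in\mP$ and $S=[t]\setminus P$. The labels are constant along the spider, so (L) gives $n$ vertices $v$ with $d_j(e_0[S]+v)\ge D_{S+i}$. A member of $\mA_j$ contains at most $t$ of them, and therefore
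\[
nD_{S+i}\le t\,d_j(e_0[S])\le tn^\eta D_S.
\]
Together with~\eqref{eq:reg}, this gives $\Ent(X_i\mid X_S)\ge(1-6\eta)\log n$. By the definition of $\theta$,
\[
\log\bigl(t!\,2^k|E(\mH)|\bigr)\ge\Ent(X)\ge\theta(1-6\eta)\log n.
\]
As $6\eta\theta<\eps$, we get $|E(\mH)|\ge n^{\theta-\eps}$ for large $n$.
\qed

\section{Matroids}\label{sec:matroids}

In the last proof the number of labels grew with the required precision. For matroids we obtain arbitrary precision from $2^{t+1}$ labels.

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:matroid}.}
Let $\mH\to\mG_n(M)$ and $N=|E(\mH)|$. We construct a random vector $X$ such that, for all $S\subseteq[t]$,
\begin{equation}\label{eq:sandwich}
\rk(S)\log n-O(1)\le\Ent(X_S)\le\rk(S)\log n+\log(N/n^r)+O(1).
\end{equation}
All implied constants depend only on $t$.

Let $\mL_0$ consist of all subsets of edges of $\mH$ that have size at most $t$. Let $\mL_{d+1}$ consist of the sets $A$ such that $A+v\in\mL_d$ for at least $n$ vertices $v\notin A$. Then $|\mL_{d+1}|\le t|\mL_d|/n$, so
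\begin{equation}\label{eq:levels}
|\mL_d|=O(N/n^d)\qquad\text{for }0\le d\le r.
\end{equation}
For a tuple $x=(x_1,\dots,x_t)$ of distinct vertices, write $x[S]=\{x_i:i\in S\}$. Call $x$ \emph{good} if $x[S]\in\mL_{r-\rk(S)}$ for every $S$. Let $c=c(t)$ be as in Lemma~\ref{lem:avoid}.

\medskip
\noindent\emph{Claim. Let $\mD_j\subseteq\binom{V(\mH)}j$ satisfy $|\mD_j|\le cn^j$ for $1\le j\le t$. Then some good tuple $x$ has $x[I]\notin\mD_{|I|}$ for every nonempty independent set $I$ of $M$.}

\medskip
To prove the claim, take $\mI$ from Lemma~\ref{lem:avoid}. Label each set by recording which of the families $\mI,\mL_1,\dots,\mL_r$ contain it. This uses at most $2^{t+1}$ labels, so Lemma~\ref{lem:labels} gives a spider along which the labels are constant. Let $x$ be the tuple with $x[S]=e_0[S]$ for all $S$.

We first show by induction on $d$ that $e[S]\in\mL_d$ for every edge $e$ of the spider whenever $\rk(S)\le r-d$. This is clear for $d=0$. If $\rk(S)\le r-d-1$, choose a hyperplane containing $S$ and an element $i$ outside it. By induction, $e[S+i]\in\mL_d$ for every $e$. Now (L) gives $e_0[S]\in\mL_{d+1}$, and constancy of the labels extends this to every $e$. Thus $x$ is good.

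Next we show by induction on $|I|$ that $e_0[I]\in\mI$ for every independent $I$. This is clear for $I=\emptyset$. If $I+i$ is independent, then some hyperplane contains $I$ but not $i$. By (L) and Lemma~\ref{lem:avoid}(ii), some edge $e$ has $e[I+i]\in\mI$. Constancy of the labels gives $e_0[I+i]\in\mI$. The claim now follows from Lemma~\ref{lem:avoid}(i).

\medskip
Use the claim to choose $n^t$ good tuples one after another, with repetitions allowed. At each step let $\mD_j$ consist of the $j$-sets contained in at least $2^tc^{-1}n^{t-j}$ of the earlier tuples. Double counting gives $|\mD_j|\le cn^j$, so the claim applies. Let $X$ be a uniformly random term of the resulting sequence.

If $I$ is independent, a given set equals $x[I]$ for at most $2^tc^{-1}n^{t-|I|}+1$ terms $x$. So $\Ent(X_I)\ge|I|\log n-O(1)$. Taking a maximal independent $I\subseteq S$ gives the lower bound in~\eqref{eq:sandwich}. As all the tuples are good, $X_S$ takes at most $t!\,|\mL_{r-\rk(S)}|$ values. So~\eqref{eq:levels} gives the upper bound.

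Comparing the two sides of~\eqref{eq:sandwich} shows that $N=\Omega(n^r)$ for every $M$. For $i\in P\in\mP_M$, adding $i$ to the hyperplane $[t]\setminus P$ raises its rank by one. Hence $\theta(\mP_M)\le r$ if $M$ is almost entropic, and part (i) follows from Theorem~\ref{thm:spider}(i).

If $M$ is not almost entropic, there is a $\delta>0$ such that every function $S\mapsto a\,\Ent(X_S)$ differs from $\rk$ by at least $2\delta$ at some $S$. Apply this with $a=1/\log n$. For large $n$, \eqref{eq:sandwich} then forces $N\ge n^{r+\delta}$, which is part (ii).
\qed

\bigskip

Any linear information inequality violated by $M$ gives an explicit $\delta$. For example, the ground set of the V\'amos matroid is the union of four pairs $A,B,C,D$, each of rank $2$. The union of two pairs has rank $3$, except that $A\cup B$ has rank $4$. The union of three pairs has rank $4$. The Zhang--Yeung inequality~\cite{ZY98} states that $h(S)=\Ent(X_S)$ always satisfies
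\begin{multline*}
3h(AC)+3h(AD)+3h(CD)+h(BC)+h(BD)\\
\ge h(A)+2h(C)+2h(D)+h(AB)+4h(ACD)+h(BCD),
\end{multline*}
where juxtaposition denotes union. It is well known that the V\'amos matroid violates it: the two sides are $33$ and $34$ (see, e.g.,~\cite{BBFP}). The coefficients on the left sum to $11$, so~\eqref{eq:sandwich} gives $11\log(N/n^4)\ge\log n-O(1)$. Thus $N=\Omega(n^{4+1/11})$.

\section{Trees}\label{sec:trees}

\noindent{\bf Proof of Theorem~\ref{thm:tree}.}
Put $j=k-\ell$ and $\rho=\lfloor k/j\rfloor$. Start with an edge $e$. For each $\ell$-subset of $e$, add $n$ edges, each consisting of this subset and $j$ new vertices. The result is an $\ell$-tree $\mT$ of order $k+jn\binom k\ell$, so it suffices to show that $\eR(\mT)=\Omega(n^\rho)$.

Let $c=c(k)$ be as in Lemma~\ref{lem:avoid}, and let $\mH$ have at most $2^{-k}cn^\rho$ edges. Apply that lemma with $t=k$, where $\mD_\rho$ consists of all $\rho$-subsets of edges and the other families are empty. For an edge $f$ of $\mH$, let $\Phi(f)$ be the largest size of a subset of $f$ that is a union of $j$ members of $\mI$. Members of $\mI$ inside an edge have fewer than $\rho$ vertices, so
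\[
\Phi(f)\le j(\rho-1)\le\ell.
\]
Color $f$ by the parity of $\lfloor\Phi(f)/j\rfloor$.

Consider any copy of $\mT$ in $\mH$, with starting edge $e$. Choose $I_1,\dots,I_j\in\mI$ inside $e$ whose union has size $\Phi(e)$, and extend this union to an $\ell$-set $A\subseteq e$. By Lemma~\ref{lem:avoid}(ii), fewer than $jn/k\le n$ vertices $v\notin e$ satisfy $I_s+v\notin\mI$ for some $s$. So one of the $n$ edges added on $A$, say $f=A\cup\{v_1,\dots,v_j\}$, contains no such vertex.

The sets $I_s+v_s$ show that $\Phi(f)\ge\Phi(e)+j$. The reverse inequality holds because $|f\setminus e|=j$ and $\mI$ is closed under taking subsets. Hence $e$ and $f$ have different colors, and $\mH\nrightarrow\mT$.
\qed

\end{document}
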